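# Stationary State of the One-Dimensional Forest-Fire Model for Arbitrary Tree Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove estimates for the stationary one-dimensional forest-fire model that hold for every distribution of regrowth times with finite mean. The expected maximum of $s$ regrowth times determines the density of empty sites up to absolute constants. It also determines the size distribution of small clusters, with an amplitude fixed by that density. For power-law regrowth, this establishes the predicted nonuniversal exponents up to the cutoff. For uniformly distributed regrowth times and lightning rate $f$, the predicted law $s^{-3}$ ends at sizes of order $f^{-2/3}$, far below the cutoff $1/f$, and is followed by a plateau. A large system synchronizes as a whole only if growth is exactly deterministic.

---

Slowly driven systems with sudden relaxation events can develop power laws without any tuning, a phenomenon known as self-organized criticality (SOC) [1]. The forest-fire model [2] is a standard example. In one dimension it is simple enough that one can hope to decide which features of the driving produce criticality, and which make the system burn in step.

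Drossel [3] studied this question by giving empty sites a general distribution of lifetimes. She predicted SOC with continuously varying exponents for power-law tails, a power law together with a peak for bounded lifetimes, and synchronization for a fixed lifetime. Her derivation, like the earlier one for exponential lifetimes [4], assumes that a short string of sites always burns as a whole. It does not estimate the effect of fires that end inside the string.

Rigorous results on the stationary state have concerned exponential lifetimes. Van den Berg and Járai [5] found the order of the density of empty sites, and showed that the predicted cluster-size law fails at the cutoff. Brouwer and Pennanen [6] proved that law, up to constants, for sizes up to the cube root of the cutoff. Bressaud and Fournier obtained a scaling limit [7] and extended it to seeds that arrive by general renewal processes [8]. Their seed processes are not restarted by fires, and their limits describe fixed rescaled times after an empty start. For a fixed lifetime, Chan, Krapivsky, and Redner [9] found unlimited coarsening, using rate equations and simulations.

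In this paper we treat the stationary state of Drossel's model for all lifetime distributions of finite mean. We prove her exponents for power-law tails, with the amplitude, and we correct her picture for bounded lifetimes, where a new size scale appears. The idea of following a string through its cycle comes from [3,4], and the idea that small fires leave barriers comes from [7,8]. The estimates below are derived without using results from these papers.

Consider a ring of $L$ sites in continuous time. Lightning strikes each site at rate $f$. A stroke on a tree instantly burns its whole cluster. Each burnt site stays empty for an independent lifetime $\tau>0$ and then carries a tree again. We write $F$ for the distribution function of $\tau$, put $\bar F=1-F$, and assume that the mean $\bar\tau$ is finite.

There is a unique stationary state. To see this, attach $L$ independent lifetimes to every stroke, for use by the sites it burns, and call the stroke active until all of them have expired. The active strokes form an infinite-server queue with Poisson arrivals and finite mean service time. This queue is idle at arbitrarily early and late times, and when it is idle the ring is full. The present state is therefore a function of the strokes since the last idle time. This defines a translation-invariant stationary state, which is approached from every initial condition.

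Let $\rho$ be the tree density, $n(s)$ the number of clusters of size $s$ per site, and $q(s)$ the probability that a given string of $s$ sites is full. Let $\nu$ be the rate at which a given site burns. The mean fire size is $\bar s$, and

$$1-\rho=\nu\bar\tau,\qquad \bar s=\nu/(f\rho). \tag{1}$$

The growth rule enters through two functions,

$$m(s)=\int_0^\infty\big[1-F(u)^s\big]du,\qquad I(s)=\int_0^\infty \bar F(u)^2F(u)^s\,du . \tag{2}$$

For integer $s$, $m(s)$ is the expected maximum of $s$ lifetimes, and $I(s)=2m(s+1)-m(s)-m(s+2)$. We assume $f\bar\tau\le1$ and define a length $\ell\ge1$ and a time $T$ by

$$f\,\ell\, m(\ell)=1,\qquad T=m(\ell). \tag{3}$$

Throughout, $L\ge10\ell^2$. None of our constants depends on $L$. The constants $c,C>0$ depend only on $F$ and may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$, and $x\sim y$ for $x/y\to1$.

Our general result is that, **for every $F$ and every integer $1\le s\le\ell$,**

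$$\frac1{6T}\le\nu\le\frac2T, \tag{4}$$

$$|n(s)-\nu I(s)|\le 3f\bar\tau, \tag{5}$$

$$\sum_{k=1}^{s-1}|n(k)-\nu I(k)|\le 4f\,m(s). \tag{6}$$

By Eq. (1), the prediction $\nu I(s)=(1-\rho)I(s)/\bar\tau$ contains no free parameter.

Two facts drive the proof. The lifetimes drawn in a fire are independent of the past. Also, fires start at rate $f\rho\le f$ per site, and each has at most one left and one right end. By translation invariance, fires whose right end lies at a prescribed site occur at rate at most $f$, and likewise for left ends.

Let $r(s)\le\nu$ be the rate of fires that burn all of a given string of $s$ sites. A fire that burns the first site but not the whole string has its right end at one of $s-1$ sites. Hence $r(s)\ge\nu-(s-1)f$. Counting left ends shows in the same way that fires touch the string at rate at most $\nu+(s-1)f$.

After burning as a whole, the string remains incomplete at least until the largest of $s$ new lifetimes has expired. These time intervals do not overlap. Conversely, whenever the string is incomplete, some fire that touched it has left a lifetime in it that has not expired. Therefore

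$$|1-q(s)-\nu m(s)|\le (s-1)f\,m(s). \tag{7}$$

The case $s=1$ is the first relation in Eq. (1). For $s=\lceil\ell\rceil$ we obtain $\nu\le 1/m(s)+(s-1)f\le 2/T$.

A full string burns at rate at least $fs$, so $q(s)\le\nu/(fs)$. Take $s=\lceil 2\ell/5\rceil\le\ell$. Then Eq. (7) gives

$$1\le \frac{\nu}{fs}+\nu m(s)+(s-1)f\,m(s)\le \frac72\,\nu T+\frac25 .$$

Thus $\nu T\ge6/35$, and Eq. (4) is proved.

Next consider a cluster of size $s$ bounded by the empty sites $V$ and $V'=V+s+1$. Call it *pure* if both were last burnt by one fire that covered all of $[V,V']$, and *mixed* otherwise. Write $n=n_0+M$ for the corresponding decomposition.

In a pure cluster the two boundary sites have shielded the interior ever since that fire. At age $u$, the interior can be full only if its $s$ lifetimes are at most $u$. It certainly is full if, in addition, it has not been struck. Hence

$$r(s+2)\int_0^\infty \bar F^2F^se^{-fsu}\,du\le n_0(s)\le \nu I(s).$$

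It follows that

$$0\le \nu I(s)-n_0(s)\le f\int_0^\infty (s+1+\nu s u)\,\bar F^2F^s\,du . \tag{8}$$

Put $g(u)=1-F(u)^s$. This function is nonincreasing, so $ug(u)\le\int_0^u g\le m(s)$. Also $\nu m(s)\le2$ for $s\le\ell$. The inequalities $(s+1)\bar FF^s\le1$ and $s\bar FF^s\le g$ then bound the right side of Eq. (8) by $3f\bar\tau$.

For the sum over sizes we use

$$\sum_{k<s}(k+1)\bar F^2F^k\le\Big(\sum_{j=0}^{s-1}\bar FF^j\Big)^2=g^2,\qquad \int_0^\infty u g^2\,du\le \tfrac12 m(s)^2 .$$

These give $\sum_{k<s}[\nu I(k)-n_0(k)]\le 2fm(s)$.

For a mixed cluster, let $B$ be the more recent of the fires that last burnt $V$ and $V'$; the two may coincide. The fire $B$ did not cover $[V,V']$. At the cost of a factor 2, we may assume that it burnt $V'$ and has its left end in $(V,V']$.

Counted from this end, $V'$ is the first site of $B$ whose lifetime has not expired. So $B$ accounts for at most one such cluster at a time. If the cluster has fewer than $s$ sites, $V'$ is among the first $s$ sites of $B$, and this can last for a mean time of at most $m(s)$. Hence $\sum_{k<s}M(k)\le2fm(s)$, which proves Eq. (6).

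Now fix the size $s$ and the age $u$ of $B$. The site $V$ is the first one to the left of the end of $B$ that would still be empty at age $u$ if no further fires occurred. It is determined by sites to the left of that end. Given $V$, the site $V+s+1$ must have drawn in $B$ a lifetime exceeding $u$, which has probability at most $\bar F(u)$. Integration over $u$ gives $M(s)\le2f\bar\tau$, which proves Eq. (5).

We also need a bound on large clusters. Suppose that $\tau$ is not deterministic. Choose $0<d<\tau_1<\tau_2$ with $\Pr(d<\tau\le\tau_1)>0$ and $\bar F(\tau_2)>0$. We claim that

$$q(s)\le\Big[1-\pi\big(1-e^{-f(\tau_2-\tau_1)}\big)\Big]^s,\qquad \pi=\bar F(\tau_2)\prod_{j\ge0}\Pr(\tau\le\tau_1+jd\mid\tau>d). \tag{9}$$

Here $\pi>0$ because $\bar\tau<\infty$. In particular, $q(s)\le e^{-cfs}$.

To prove this, start from a full ring in the remote past and observe it at time $0$. Divide the past into the final interval $(-\tau_2,0]$ and the slabs $(-\tau_2-(j+1)d,-\tau_2-jd]$, $j\ge0$. Give each site an independent list of lifetimes for each of these intervals, to be used in order when it burns there. Call a site *good* if both of the following hold:

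- Its first lifetime for the final interval exceeds $\tau_2$.
- For every $j$, the first lifetime exceeding $d$ in its list for slab $j$ is at most $\tau_1+jd$.

Sites are good independently, with probability $\pi$. Once a lifetime exceeding $d$ has been used, the site cannot burn again in the same slab. All lifetimes that a good site uses in the slabs have therefore expired by time $-(\tau_2-\tau_1)$. If the site is struck after that time, it either burns then or has already burnt in the final interval. In both cases it is empty at time $0$. This proves Eq. (9).

We now fix $F$, let $f\to0$, and go through the four cases of [3]. We measure the accuracy of the law $n=\nu I$ near size $s$ by

$$\Delta(s)=\sum_{k=s}^{2s}|n(k)-\nu I(k)|\Big/\sum_{k=s}^{2s}\nu I(k). \tag{10}$$

In the cases below, $I(k)\asymp I(s)$ on this range. Thus $\Delta(s)\to0$ implies $n(k)\sim\nu I(k)$ for all but a vanishing fraction of these $k$.

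**(i)** Let $\bar F(u)\sim(\tau_0/u)^{\alpha-1}$ with $\alpha>2$, as for a density proportional to $\tau^{-\alpha}$. Put $\theta=1/(\alpha-1)$. Substituting $u=\tau_0s^\theta v$ in Eq. (2) gives

$$m(s)\sim\tau_0\Gamma(1-\theta)s^\theta,\qquad I(s)\sim\tau_0\theta\,\Gamma(2-\theta)s^{\theta-2}.$$

Equations (1)–(4) then yield

$$\bar s\asymp\ell\asymp f^{-1+1/\alpha},\qquad 1-\rho\asymp f^{1/\alpha}.$$

Equation (6) gives $\Delta(s)\le Cs/\ell$ for $2s+1\le\ell$. In this sense,

$$n(s)\sim(1-\rho)\,\frac{\tau_0}{\bar\tau}\,\theta\,\Gamma(2-\theta)\;s^{-2+1/(\alpha-1)} \tag{11}$$

on the entire range $1\ll s\ll\ell$. By Eq. (5), the same law holds for each individual size with $1\ll s\ll\ell^{(\alpha-1)/(2\alpha-3)}$.

The range cannot be extended, because the distribution is cut off at $\ell$:

$$q(s)\le Ce^{-cs/\ell}. \tag{12}$$

To prove this, choose $W\asymp T$ with $\bar F(W)\ge1/\ell$, and put $h=\bar F(W/4)\ge1/\ell$. We observe the string at time $0$. Call a site *old* if it is empty throughout $[-W,-W/4]$, and let $N$ be the number of old sites in the string.

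Condition on the history up to $-W/4$, without revealing the unexpired lifetimes. Each old site independently stays empty until time $0$ with probability at least $\inf_{u\ge3W/4}\bar F(2u)/\bar F(u)\ge c$. Therefore

$$\Pr(\text{string full},\ N>hs/64)\le e^{-chs}\le e^{-cs/\ell}. \tag{13}$$

For the remaining case, condition instead on everything up to time $-W$, including the lifetimes already drawn. This determines the old sites. Suppose $N\le hs/64$. Put $l=\lceil\ell\rceil$ and assume $s\ge4l$. The string contains at least $s/(8l)$ disjoint blocks, each made of four quarters of $l$ sites. At least half of these blocks contain at most $hl/4$ old sites.

In such a block, call a site $x$ of the second quarter *free* if none of $x,\dots,x+j-1$ is old, where $j=\lceil1/h\rceil\le\min(l,2/h)$. At least $l/2$ sites are free. Draw in advance the first lifetime that each site will use after $-W$, and consider the event that all of the following hold:

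- The first and fourth quarters each contain a site whose lifetime exceeds $W$.
- The block is struck exactly once during $(-W,0]$, at a free site $x$ and after time $-W/4$.
- One of $x,\dots,x+j-1$ has a lifetime exceeding $W/4$.

These events are independent for different blocks. Since $flW\asymp1$, each has probability at least

$$(1-e^{-1})^3\,(flW/8)\,e^{-4flW}\ge c .$$

None of them can occur if the string is full at time $0$. Indeed, the two sites with lifetimes exceeding $W$ then cannot have burnt during $(-W,0]$, so no fire has passed them. The sites $x,\dots,x+j-1$ are thus occupied when the stroke falls. They burn, and one of them is still empty at time $0$, a contradiction. Together with Eq. (13), this proves Eq. (12).

Equation (4) also covers the borderline $\bar F(u)\sim u^{-1}(\ln u)^{-\kappa}$ with $\kappa>1$. There $m(s)\asymp s(\ln s)^{1-\kappa}$, so

$$\bar s\asymp f^{-1/2}[\ln(1/f)]^{(\kappa-1)/2}.$$

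The cutoff criterion of [3] uses the typical maximum of the lifetimes instead of the expected one. Here it gives a scale larger than $\bar s$ by a factor of order $\sqrt{\ln(1/f)}$.

**(ii)** Let $\bar F(u)\sim au^b\exp(-u^\beta)$ with $a,\beta>0$. Then

$$m(s)\sim(\ln s)^{1/\beta},\qquad I(s)\sim\beta^{-1}(\ln s)^{1/\beta-1}s^{-2}.$$

Hence $1-\rho\asymp[\ln(1/f)]^{-1/\beta}$ and $\ell\sim f^{-1}[\ln(1/f)]^{-1/\beta}$. Equation (6) gives $\Delta(s)\le Cs\ln(2s)/\ell$, so in the sense of Eq. (10)

$$n(s)\sim\frac{1-\rho}{\beta\bar\tau}\,\frac{(\ln s)^{1/\beta-1}}{s^2}\qquad(1\ll s\ll\ell/\ln\ell). \tag{14}$$

For $\beta\ne1$, this differs from the factor $1/\ln(1/f)$ of [3] unless $\ln s\asymp\ln(1/f)$. For exponential lifetimes, Eq. (5) gives $n(s)\sim(1-\rho)/[(s+1)(s+2)]$ for each $s\ll\ell^{1/2}$.

The cutoff (12) holds here too. Only Eq. (13) needs a new argument. Divide the time before $-W$ into slabs of length $d$, with lists of lifetimes as before. A site can be old only if, for some $j\ge0$, the first lifetime exceeding $d$ in its list for slab $j$ exceeds $3W/4+jd$. These events are independent for different sites and have probability at most

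$$\sum_{j\ge0}\bar F(3W/4+jd)/\bar F(d)=o(h).$$

The Chernoff bound gives $\Pr(N>hs/64)\le e^{-hs/64}$, as required.

To see which fires do the damage, let $S$ be the size of the cluster containing a given site, with $S=0$ if the site is empty. Then

$$\langle S\rangle=\nu/f\asymp\ell,\qquad \Pr(S\ge2s)\le2q(s).$$

By Eq. (12), fires with sizes between $\varepsilon\ell$ and $\ell/\varepsilon$ destroy a fraction of the burnt trees that tends to 1 as $\varepsilon\to0$, uniformly in small $f$. Extrapolated to these sizes, Eq. (14) would contribute only $O(\ell/\ln\ell)$ to $\langle S\rangle$. For every $\beta$, a peak therefore rises above the power law at sizes of order $\ell$. For $\beta=1$ this was known [4,5].

**(iii)** Let $\tau\le T_0$ and choose units with $T_0=1$. Suppose $\bar F(1-x)\sim ax^\gamma$ as $x\downarrow0$, with $a,\gamma>0$. The uniform distribution has $\gamma=1$. Now $\nu\asymp1$ and $\ell\sim1/f$, so Eq. (9) gives the cutoff (12). Moreover,

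$$I(s)\sim\gamma^{-1}a^{-1/\gamma}\,\Gamma(2+1/\gamma)\,s^{-2-1/\gamma}.$$

In [3] this power law was predicted to hold up to sizes of order $1/f$. We prove instead that

$$\frac1s\sum_{k=s}^{2s}n(k)\asymp s^{-2-1/\gamma}+f^2\qquad(1\le s\le c/f), \tag{15}$$

and that on this range **$\Delta(s)\to0$ if and only if $s/s_*\to0$**, where

$$s_*=f^{-2\gamma/(2\gamma+1)}. \tag{16}$$

For $\gamma=1$, $s_*=f^{-2/3}$. Between $s_*$ and $c/f$ the cluster-size distribution is flat up to constants. The fire-size distribution $sn(s)$ thus rises linearly, and this rise forms the peak at large fires.

Since $u\le1$ in Eq. (8), we have $n_0(s)=\nu I(s)[1-O(fs)]$. All further deviations come from mixed clusters. We first show that

$$M(s)\ge cf^2\qquad(s\le c/f). \tag{17}$$

Choose $0<t_1<t_2<1$ with $F(t_1)>0$ and $\bar F(t_2)>0$. Fires that cover $[-1,s+2]$ occur at rate $r(s+4)\ge\nu/2$. Measure time from such a fire and require the following:

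- The sites $0$ and $s+1$ regrow by time $t_1$, while their neighbors stay empty until $t_2$.
- During $(0,2)$, the string $[0,s+1]$ is struck exactly twice, once at $0$ and once at $s+1$, both times within $(t_1,t_2)$.
- The two new lifetimes exceed $1-t_1/2$.

This has probability at least $cf^2e^{-2f(s+2)}$. The sites $1,\dots,s$ are shielded throughout, and they form a mixed cluster during $(1,1+t_1/2)$. Equation (17) follows.

The matching upper bound is

$$\sum_{k=s}^{2s}M(k)\le Cf^2s+C[\ln(1/f)]^{4+2/\gamma}s^{-1-2/\gamma} \tag{18}$$

for $[\ln(1/f)]^{4\gamma+3}\le s\le c/f$. On this range the last term is $o(s^{-1-1/\gamma})$. For smaller $s$, Eq. (5) already gives $\Delta(s)\to0$. Hence Eqs. (17) and (18) imply Eq. (15) and the criterion (16).

To prove Eq. (18), we show that each boundary of a mixed cluster requires its own unlikely event. We estimate the probability that at time $0$ the origin lies in a mixed cluster with size in $[s,2s]$. Put

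$$U=[-3s,3s],\qquad w=\lfloor s/10\rfloor,\qquad \Lambda=\lceil Kf^{-1}\ln(1/f)\rceil .$$

Let $U^+$ consist of the sites within distance $\Lambda$ of $U$. It is struck at rate $\lambda=f|U^+|\asymp\ln(1/f)$. Put $\delta=(K\lambda/s)^{1/\gamma}$, which tends to zero. If the constant $K$ is large enough, the following statements about the time interval $[-2,0]$ hold with probability $1-O(f^2)$:

1. No fire of more than $\Lambda$ sites touches $U$.
2. At most $6\lambda$ strokes fall in $U^+$.
3. Whenever a fire ignited in $U^+$ burns $w$ consecutive sites of $U$, one of them draws a lifetime exceeding $1-\delta$.

For the first statement, the expected number of violations is at most

$$2f\sum_{k>\Lambda}k(k+|U|)n(k)+2fLq(L),$$

and $n(k)\le q(k)\le e^{-cfk}$. The second is a Poisson tail bound. The third fails with probability at most $2\lambda|U|F(1-\delta)^w$. From now on we assume all three. Every fire that touches $U$ is then ignited in $U^+$ and does not wrap around the ring.

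Among the strokes in $U^+$ during $[-2,0]$, call one *special* if it falls in $U$, or occurs during $[-1,-1+\delta]$, or follows another of these strokes after a delay in $[1-\delta,1]$. A fire is special if its stroke is. Whether a stroke at a given place and time would be special is determined by the past. Until the number of strokes exceeds $6\lambda$, the integrated intensity of special strokes is at most

$$\eta=2f|U|+\lambda\delta(1+6\lambda)\le C\big(fs+\lambda^{2+1/\gamma}s^{-1/\gamma}\big).$$

Consider four events in $[-2,0]$:

- (a) There are two special fires.
- (b) A fire with an end in $U$ is followed by a special fire.
- (c) A fire with an end in $U$ occurs during $[-1,-1+\delta]$.
- (d) A fire with size in $[s/2,3s]$ has its left end in $U$.

Fires with an end in $U$ occur at rate at most $2f|U|$. Together with statement 2, the first three events therefore have probabilities at most $\eta^2$, $4f|U|\eta$, and $2f|U|\delta$. By Eq. (6), the probability of (d) is at most

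$$2|U|\sum_{s/2\le k\le3s}fk\,n(k)\le Cfs\,(s^{-1/\gamma}+fs).$$

All four are $O(\eta^2)$.

It remains to show that a mixed cluster forces one of these events. Let $V<0<V'$ be its empty boundary sites, last burnt by the fires $A$ and $B$. These are distinct and occurred during $[-1,0]$.

We first examine the left boundary. If $A$ burnt $V+1,\dots,V+w$, these sites have since regrown. By statement 3, $A$ then occurred during $[-1,-1+\delta]$ and is special. Otherwise $A$ was stopped by an empty site $y\in(V,V+w]$. Let $A_1$ be the fire that had emptied $y$, at most one time unit before $A$.

If $A$ was ignited in $U$, it is special. If not, it came from the left and burnt $y-w,\dots,y-1$. Should $A_1$ also have burnt these sites, statement 3 puts the delay between $A_1$ and $A$ in $[1-\delta,1]$, and $A$ is again special.

Thus, if $A$ is not special, $y$ and $A_1$ are defined and $A_1$ has its left end in $(y-w,y]$. In the same way, if $B$ is not special, it was stopped by a site $z\in[V'-w,V')$, emptied by a fire $B_1$ whose right end lies in $[z,z+w)$.

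If both $A$ and $B$ are special, (a) occurs.

Suppose that exactly one is special, say $B$. If $A_1$ precedes $B$, (b) occurs. If $A_1=B$, this fire burnt $V'-w,\dots,V'-1$, so statement 3 gives (c). If $A_1$ follows $B$, it cannot have reached the empty site $V'$. It then lies inside $U$ and is special, which gives (a).

Finally, suppose that neither is special. If $A_1=B_1$, this fire has size in $[s/2,3s]$, and (d) occurs. Otherwise we may assume that $A_1$ precedes $B_1$. The site $y$ is empty from $A_1$ until $A$, and $V$ is empty from $A$ until time $0$. Since $B_1$ burns $z>y$, it cannot reach $V$. It therefore lies inside $U$ and is special, which gives (b).

We conclude that $\sum_{k=s}^{2s}kM(k)\le C\eta^2$, and Eq. (18) follows.

**(iv)** Let $\tau=T_0$ be deterministic. The ring is eventually full, and the next stroke burns all of it. From then on all sites remain in phase. In the stationary state every fire thus has size $L$, whatever the value of $f$. In continuous time the finite blocks of [3] are transient, in agreement with [9].

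This is the only growth rule that behaves in this way. For any other, Eq. (9) gives $\Pr(S\ge2s)\le2e^{-cfs}$, while Eq. (4) keeps $\langle S\rangle$ away from zero. At fixed $f$, the fraction of burnt trees lost in fires larger than $s$ therefore tends to zero as $s\to\infty$, uniformly in $L$. In particular, case (iv) is not the coarse-grained form of case (iii), as was proposed in [3]. A stroke during regrowth leaves a barrier, and a length $1/f$ receives of order one such stroke per cycle.

Arbitrarily weak noise already has this effect. Let $\tau=T_0+\sigma X$, where $X\in(0,1]$ has a fixed nondegenerate distribution and $\sigma\le T_0$. Taking $d=T_0$ in Eq. (9) gives $q(s)\le e^{-cf\sigma s}$, with $c$ depending only on the distribution of $X$.

The proof of Eq. (9) does not use the geometry. In any dimension it bounds the probability that a prescribed set of $s$ sites is full. The synchronization argument for deterministic growth likewise applies to every finite connected lattice. The other estimates rely on fires having only two ends, and we make no claim about exponents in higher dimensions.

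In summary, the single function $m(s)$ determines the density of empty sites, the mean fire size, and the law of small clusters for every growth rule of finite mean. Power-law tails give SOC with nonuniversal exponents up to the cutoff. Stretched-exponential tails give a power law with logarithmic corrections and a peak. Bounded lifetimes give a power law that ends at $s_*$, then a plateau, and then an exponential cutoff. Only deterministic growth synchronizes the whole system.

Three points remain open. We have confined $\nu T$ to $[1/6,2]$, but have not shown that it converges as $f\to0$. Beyond the range covered by Eq. (5), our upper bounds on $n(s)$ concern sums over sizes and not each individual size. In case (ii), the range of Eq. (14) is shown to be optimal only up to a logarithm.

---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] B. Drossel and F. Schwabl, Phys. Rev. Lett. **69**, 1629 (1992).

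[3] B. Drossel, Phys. Rev. Lett. **76**, 936 (1996); arXiv:cond-mat/9506021.

[4] B. Drossel, S. Clar, and F. Schwabl, Phys. Rev. Lett. **71**, 3739 (1993).

[5] J. van den Berg and A. A. Járai, Commun. Math. Phys. **253**, 633 (2005).

[6] R. Brouwer and J. Pennanen, Electron. J. Probab. **11**, 1133 (2006).

[7] X. Bressaud and N. Fournier, Ann. Probab. **38**, 1783 (2010).

[8] X. Bressaud and N. Fournier, *One-dimensional general forest fire processes*, Mém. Soc. Math. Fr. **132** (2013); arXiv:1101.0480.

[9] K. E. Chan, P. L. Krapivsky, and S. Redner, Phys. Rev. E **66**, 016122 (2002); arXiv:cond-mat/0203356.
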